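# Bounded real finite-gap solutions of the Boussinesq hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernatska and Skrypnyk integrated a Boussinesq hierarchy on $(3,3N+1)$-curves and left open the problem of finding its bounded real solutions. We prove that on smooth spectral curves there are none, for any $N$. The obstruction is the curve parameter $h_2$ of weight two, which vanishes in their construction. We restore this parameter and show that bounded real solutions exist if and only if $h_2>0$. Every such solution satisfies $-h_2<\mathrm w<2h_2$, and both constants are sharp for each $N$. On each individual curve the extreme values are attained at two half-periods.

## 1. Introduction

We take the Boussinesq equation in the form
$$3\mathrm w_{tt}+4\mathrm w\mathrm w_{xx}+4\mathrm w_x^2+\mathrm w_{xxxx}=0. \tag{1}$$
It follows from the system
$$\mathrm w_t=2\mathrm v_x,\qquad \mathrm v_t=-\tfrac23\mathrm w\mathrm w_x-\tfrac16\mathrm w_{xxx}, \tag{2}$$
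and for every $h_2>0$ it has the standing soliton
$$\mathrm w=-h_2+3h_2\operatorname{sech}^2(\sqrt{h_2}\,x). \tag{3}$$

Finite-gap solutions of (1) come from Krichever's construction [9] on three-sheeted curves. They were studied by McKean [12], by Matveev and Smirnov [11], and by Dickson, Gesztesy and Unterkofler [6]; see [18] for a recent treatment. The equation was derived for trigonal $\wp$-functions by Buchstaber, Enolskii and Leykin [4].

In [2], Bernatska and Skrypnyk build a hierarchy of (1) on coadjoint orbits. They obtain the solution $\mathrm w=-3\wp_{1,1}$ on the $(3,3N+1)$-curves with $h_2=0$. All real solutions that they compute are singular. They conjecture that poles occur on certain real subspaces of the Jacobian, and pose the problem of finding bounded real solutions.

For the KP-II equation, of which (1) is a reduction, Dubrovin and Natanzon [7] showed that regular real solutions correspond to M-curves with one point of the divisor on each oval. This criterion does not tell which curves of a given family are M-curves, or how large the solutions can be.

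Real trigonal M-curves were classified up to deformation by Degtyarev, Itenberg and Kharlamov [5], following Orevkov [14]. Sharp amplitude bounds for finite-gap solutions are known for several equations with hyperelliptic spectral curves, see Bertola and Tovbis [3] and Wright [17].

Here we solve the problem posed in [2]. We work on all smooth $(3,3N+1)$-curves, where the solution is $\mathrm w=-3\wp_{1,1}-h_2$. We prove that every bounded real solution satisfies
$$-h_2<\mathrm w(x,t)<2h_2 .$$
So, whatever the genus, it stays between the background and the crest of the soliton (3). In particular $h_2>0$. Hence the hierarchy of [2] has no bounded real solution on a smooth curve, and the conjectured poles are always present (Theorems 1 and 2).

Conversely, for every $N$ and every $h_2>0$ we construct bounded real solutions whose values fill the whole interval $(-h_2,2h_2)$ (Theorem 3). Finally, we locate the exact maximum and minimum on a given curve (Theorem 4).

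## 2. Outline of methods

### 2.1. $(3,3N+1)$-curves

Let $N\ge1$, and let $\mathcal V$ be the curve
$$-w^3+wI(z)+J(z)=0,\qquad I=\sum_{i=0}^{2N}h_{3i+2}z^{2N-i},\qquad J=z^{3N+1}+\sum_{i=1}^{3N}h_{3i+3}z^{3N-i}. \tag{4}$$
The coordinate $w$ should not be confused with the solution $\mathrm w$. As in [2], spectral curves are assumed smooth, so the genus is $g=3N$.

There is one point $\infty$ at infinity, with local parameter $\xi=1/k$:
$$z=k^3,\qquad w=k^{3N+1}\big(1+\tfrac13h_2\xi^2+O(\xi^3)\big). \tag{5}$$
A meromorphic function with no finite poles is a combination of the monomials $z^iw^j$, $j\le2$. These have distinct pole orders $3i+(3N+1)j$. The holomorphic differentials are
$$\frac{(p(z)+wq(z))\,dz}{3w^2-I},\qquad \deg p\le 2N-1,\quad \deg q\le N-1 .$$
A polynomial $z^{2N}+p(z)+wq(z)$ with such $p,q$ is called *admissible*.

We use the Abel map $\mathfrak A$ based at $\infty$, the coordinates $u=(u_1,u_2,\dots)$, and the functions $\sigma$ and $\wp_{i,j}=-\partial_{u_i}\partial_{u_j}\log\sigma$ as in [1, 2]. Put
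$$\Sigma=\{\sigma=0\}\subset\operatorname{Jac}(\mathcal V),\qquad \beta(u)=-\wp_{1,1}(u),\qquad \ell(x,t)=(x,t,0,\dots,0).$$
For an effective divisor $D$ of degree $g$, we have $\mathfrak A(D)\notin\Sigma$ exactly when $D$ is non-special and does not contain $\infty$. We need two known facts.

**(A)** ([4]; [1, Theorem 3]) If $u=\mathfrak A(D)\notin\Sigma$, there is a unique admissible polynomial $\mathcal R_u$ vanishing on $D$. Its coefficient of $wz^{N-1}$ is $\beta(u)$.

**(B)** ([15, §§8–9]) For every $u$, the function $x\mapsto\sigma(u+\ell(x,0))$ is not identically zero. Hence, for $u\in\Sigma$, the function $\beta(u+\ell(x,0))$ has a double pole at $x=0$.

From (A) and (5),
$$\mathcal R_u=k^{6N}\big(1+\beta\xi^2+O(\xi^3)\big),\qquad \Omega_u:=\frac{\mathcal R_u\,dz}{3w^2-I}=\big(1+(\beta-\tfrac13h_2)\xi^2+O(\xi^3)\big)dk. \tag{6}$$

### 2.2. The Baker–Akhiezer function

We recall the construction of [9]. Let $C=\mathfrak A(D_0)\notin\Sigma$ and $u=C+\ell(x,t)\notin\Sigma$. There is a unique function $\psi(x,t,P)$ that is meromorphic on $\mathcal V\setminus\infty$, has poles bounded by $D_0$, and equals $e^{kx+k^2t}(1+O(\xi))$ near $\infty$. It has the form
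$$\psi=e^{xr_1(P)+tr_2(P)}\,\frac{\sigma(u-\mathfrak A(P))\,\sigma(C)}{\sigma(u)\,\sigma(C-\mathfrak A(P))}, \tag{7}$$
where $r_1,r_2$ are abelian integrals. It satisfies
$$L\psi=z\psi,\quad L=\partial_x^3+\mathrm w\partial_x+\mathrm v+\tfrac12\mathrm w_x,\qquad\qquad \psi_t=\psi_{xx}+\tfrac23\mathrm w\psi . \tag{8}$$
The coefficients $\mathrm w,\mathrm v$ solve (2). We call $\mathrm w$ the *finite-gap solution with phase $C$*. By (B), a phase in $\Sigma$ is reduced to this case by a shift of $x$.

Every polynomial in $z,w$ is the eigenvalue on $\psi$ of a differential operator commuting with $L$. All operators commuting with $L$ arise in this way. Indeed, they form a commutative domain, finite of rank at most three over $\mathbb C[L]$, and the ring of a smooth affine curve is integrally closed.

Let $u=\mathfrak A(D)$. The functions $\varphi=\psi_x/\psi$ and $\psi_{xx}/\psi$ are meromorphic on $\mathcal V$, with poles bounded by $D+\infty$ and $D+2\infty$ respectively. From (8) and (7),
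$$\varphi=k-\tfrac13\mathrm w\,\xi+O(\xi^2),\qquad \psi_{xx}/\psi=k^2-\tfrac23\mathrm w+O(\xi), \tag{9}$$
$$\psi_{xx}/\psi=\varphi^2+\beta(u-\mathfrak A(P))-\beta(u). \tag{10}$$

### 2.3. Real curves

Let all $h_\kappa$ be real. Denote by $X_0$ the component of the real locus that contains $\infty$, and call the other components *ovals*. By Harnack's inequality there are at most $g$ ovals. If there are exactly $g$, then $\mathcal V$ is an *M-curve*.

We often use the standard parity rule (see [7, 8]): the divisor of a real function, or of a real differential, has even degree on every real component.

For any pair $(I,J)$ of real polynomials put $\Delta=4I^3-27J^2$.

**Definition 1.** A segment $[e,e']$ is a *gap* of $(I,J)$ if $e$ and $e'$ are simple zeros of $\Delta$, if $\Delta>0$ between them, and if $J(e)J(e')>0$.

Gaps persist under small changes of the coefficients.

**Lemma 1.**

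1. Over each gap the curve $w^3=wI+J$ has exactly one oval, and this oval is smooth.
2. The ovals of a smooth real curve (4) project onto pairwise disjoint gaps. The component $X_0$ passes once over each gap. It lies above the oval if $J>0$ at the ends of the gap, and below it otherwise.
3. A real curve of the form (4) with $3N$ gaps is a smooth M-curve.

*Proof.* Over a simple zero of $\Delta$ the curve is smooth, and the roots in $w$ are $d,d,-2d$ with $d\ne0$. There $I=3d^2$ and $J=-2d^3$. Thus $J>0$ exactly when the simple root is the largest one. Over a gap, the same two of the three real roots therefore merge at both ends. This proves 1.

By (5), the arc $X_0\setminus\infty$ runs from $z=-\infty$ to $z=+\infty$. A real vertical line meets it with odd total multiplicity, and meets each oval with even total multiplicity. The sum is at most three. So a line meeting an oval meets no other oval, and meets $X_0$ once, transversally. The two points of the oval are distinct over the interior of its projection. They merge at simple ramification points over the ends. This proves 2.

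A curve (4) is irreducible, since it has one branch at infinity. If it has $3N$ gaps, its normalization has at least $3N+1$ real components, and hence genus at least $3N$. A finite singular point would make the genus smaller than $3N$. This proves 3. ∎

On an M-curve we number the ovals $X_1,\dots,X_g$ from left to right, and put
$$\mathcal T=\{\mathfrak A(Q_1+\dots+Q_g)\mid Q_j\in X_j\}.$$

## 3. The Boussinesq hierarchy with the parameter $h_2$

### 3.1. Shift element

The hierarchy of [2] is generated by the $\mathsf r$-matrix
$$\mathsf r(z,\zeta)=\sum_{i,j}\frac{\mathsf E_{ij}\otimes \mathsf E_{ji}}{z-\zeta}+\mathsf r_0,\qquad \mathsf r_0=\mathsf E_{31}\otimes(\mathsf E_{21}-2\mathsf E_{32})-(\mathsf E_{21}+\mathsf E_{32})\otimes \mathsf E_{31},$$
and the shift element $\mathsf s(z)=z\mathsf E_{31}+\mathsf E_{12}+\mathsf E_{23}$. The missing parameter fits into the same construction.

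**Proposition 1.** For every $h_2$, the matrix $\mathsf s(z)+h_2\mathsf E_{32}$ is a shift element. The corresponding Lax matrix has a spectral curve of the form (4) with this value of $h_2$.

*Proof.* The defining condition
$$[\mathsf r_{12}(z,\zeta),\mathsf s(z)\otimes1]=[\mathsf r_{21}(\zeta,z),1\otimes \mathsf s(\zeta)]$$
is linear in $\mathsf s$. For a constant matrix $S$ the singular terms cancel, and the condition says that $[\mathsf r_0,S\otimes1]$ is a symmetric tensor. For $S=\mathsf E_{32}$ this tensor is $\mathsf E_{31}\otimes \mathsf E_{31}$.

The polynomial Lax matrix of [2] acquires the term $h_2z^N\mathsf E_{32}$. Its $(2,3)$ entry is monic of degree $N$, and the cofactor of its $(3,2)$ entry has degree at most $2N-1$. So $I$ acquires the leading term $h_2z^{2N}$, and $J$ changes only in degrees below $3N$. ∎

### 3.2. Finite-gap solution

**Proposition 2.** The finite-gap solution with phase $C$ on the curve (4) is
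$$\mathrm w(x,t)=-3\wp_{1,1}\big(C+\ell(x,t)\big)-h_2. \tag{11}$$

*Proof.* The differential $\varphi\,\Omega_u$ has no finite poles, so its residue at $\infty$ vanishes. By (6) and (9), this means $\beta-\frac13h_2-\frac13\mathrm w=0$. ∎

For $h_2=0$, formula (11) is the solution of [2]. For general $h_2$ it agrees with the known differential equation for $\wp_{1,1}$, see [2, 4].

## 4. Reality conditions

### 4.1. Reduction to M-curves

The next statement is the criterion of Dubrovin and Natanzon [7]. We need it for a single solution, whose orbit need not be dense in a real torus of the Jacobian, so we include a proof.

**Proposition 3.** Let $\mathcal V$ be a smooth curve (4). Suppose that the solution (11) is real-valued and bounded on a half-plane $t\ge t_0$ or $t\le t_0$. Then all $h_\kappa$ are real, $\mathcal V$ is an M-curve, and $C\in\mathcal T$.

Conversely, on an M-curve the set $\mathcal T$ is a compact torus of the form $C+\mathbb R^g$, disjoint from $\Sigma$. Every $C\in\mathcal T$ gives a real, smooth and bounded solution on $\mathbb R^2$.

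*Proof.* By (B), $\sigma(C+\ell(x,t))$ has no zeros on the half-plane. Move the origin into its interior.

*Step 1: the curve and the phase are real.* By (2), $\operatorname{Im}\mathrm v$ is a constant $c$, so $\bar L=L-2ic$. Let $M$ be the monic operator of order $3N+1$ with eigenvalue $w$. Then $\bar M$ also commutes with $L$, and so $\bar M=M+p(L)$ for a polynomial $p$. Conjugating $M^3=MI(L)+J(L)$ gives
$$(w+p(z))^3=(w+p(z))\,\bar I(z-2ic)+\bar J(z-2ic)\quad\text{on }\mathcal V .$$
This equation must coincide with (4). The coefficient of $w^2$ gives $p=0$, and then the coefficient of $z^{3N}$ gives $c=0$. Hence $L$ and all $h_\kappa$ are real.

The expansion of $\psi(x,0,P)$ at $\infty$ is determined by $L\psi=k^3\psi$ and $\psi(0,0,P)=1$, so it has real coefficients. Thus $\psi(x,0,\bar P)=\overline{\psi(x,0,P)}$. By (B) and (7), for generic $x$ the pole divisor of this function is exactly $D_0$. So $D_0$ is real, and $C$ is a real point of the Jacobian.

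By uniqueness of $\psi$, every real phase gives a function $\psi$ that is real at real points $P$, and a real solution $\mathrm w$.

*Step 2: two tori.* Let $\mathfrak J_0$ be the image of $\mathbb R^g$ in $\operatorname{Jac}(\mathcal V)$. It is the identity component of the compact group of real points, and it contains $\mathfrak A(X_0)$. Let $\Gamma\subset\mathfrak J_0$ be the closure of $\ell(\mathbb R^2)$. A closed subsemigroup of a compact group is a subgroup. Hence the image of the half-plane is dense in $\Gamma$.

We claim that
$$\text{every point of }\mathfrak J_0\text{ is a finite sum of points of }\mathfrak A(X_0). \tag{12}$$
These sums form a semigroup $S$. Holomorphic differentials remain linearly independent on $X_0$. So $\mathfrak A\colon X_0^g\to\mathfrak J_0$ has rank $g$ somewhere, and $S$ contains a non-empty open set $O$. The closure of $S$ is then an open subgroup, hence all of $\mathfrak J_0$. For any $y\in\mathfrak J_0$ the set $y-O$ meets $S$, which gives $y\in S$.

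*Step 3: the maximum principle.* Call a real point $u$ *regular* if $u+\Gamma$ misses $\Sigma$. The function $\beta$ is bounded on $(C+\Gamma)\setminus\Sigma$ by density, so $C$ is regular by (B).

Let $u$ be regular. The set of $P\in X_0$ for which $u-\mathfrak A(P)$ is regular is open and contains $\infty$. We show that it is closed.

Let points $P_n$ of this set tend to $P\neq\infty$. Suppose that $u'-\mathfrak A(P)\in\Sigma$ for some $u'\in u+\Gamma$. By (B), choose a real $x_0$ such that $C'=u'-\ell(x_0,0)$ satisfies $C'-\mathfrak A(P)\notin\Sigma$. Take the function (7) with phase $C'$.

Each $\psi(\cdot,\cdot,P_n)$ is real, has no zeros, and equals $1$ at the origin. So it is positive. The limit $\psi(\cdot,\cdot,P)$ is a non-negative solution of the heat equation in (8), whose potential is bounded. It vanishes at $(x_0,0)$. By the strong maximum principle [13], it vanishes on the whole line $t=0$. This contradicts $\psi(0,0,P)=1$.

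Thus regularity is preserved by subtracting any point of $\mathfrak A(X_0)$. By (12), $C+\mathfrak J_0$ misses $\Sigma$.

*Step 4: the divisor.* By Step 3, $D_0$ cannot be deformed through real effective divisors into a divisor containing $\infty$.

A point of $X_0$ can be moved to $\infty$. A pair $Q+\bar Q$ can be moved to $2\infty$. Two points of one oval can be brought together and then treated as such a pair. Hence $D_0$ consists of $g$ points on $g$ different ovals, as claimed.

*The converse.* The set $\mathcal T$ is connected, so it lies in one coset of $\mathfrak J_0$. By (12), any point $u$ of this coset is the image of a real divisor of degree $g$ that has odd degree on each oval. This divisor is equivalent to a real effective one, which can be chosen to contain $\infty$ if $u\in\Sigma$. By the parity rule, that effective divisor has exactly one point on each oval and no other points. So $u\in\mathcal T\setminus\Sigma$. Boundedness follows from compactness. ∎

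### 4.2. The amplitude bound

**Theorem 1.** If the curve (4) is an M-curve, then
$$-h_2<\wp_{1,1}(u)<0\qquad\text{for all }u\in\mathcal T. \tag{13}$$
In particular, $h_2>0$.

The proof is based on two lemmas. Let $[e_{2j-1},e_{2j}]$ be the gap under $X_j$. Put $\varepsilon_j=1$ if $X_0$ passes above $X_j$, and $\varepsilon_j=-1$ otherwise. Let $\nu$ be the number of sign changes in $\varepsilon_1,\dots,\varepsilon_g$.

**Lemma 2.** $\nu\ge N-1$.

*Proof.* The polynomial $W=3I'J-2IJ'$ has degree at most $5N$. At a zero of $\Delta$,
$$J\Delta'=12I^2I'J-54J^2J'=4I^2W .$$
At both ends of the $j$-th gap, $J$ has the sign $\varepsilon_j$ and $I\ne0$. Also $\Delta'(e_{2j-1})>0>\Delta'(e_{2j})$. So the signs of $W$ at $e_1,\dots,e_{2g}$ are
$$\varepsilon_1,\,-\varepsilon_1,\ \varepsilon_2,\,-\varepsilon_2,\ \dots,\ \varepsilon_g,\,-\varepsilon_g .$$
This sequence has $g+(g-1-\nu)=6N-1-\nu$ sign changes. Hence $6N-1-\nu\le5N$. ∎

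The zeros of $W$ counted here are, in general, critical points of the $j$-invariant $4I^3/\Delta$, which is the main tool of [5, 14].

**Lemma 3.** Let a real polynomial $F=p(z)+wq(z)$ vanish somewhere on every oval. Suppose that $F$ has a constant sign $s_j=\pm1$ on the part of $X_0$ over the $j$-th gap. If the sequence $s_j\varepsilon_j$ has $n$ sign changes, then $\deg q\ge n$. If $\deg q=n$, the leading coefficient of $q$ has the sign $s_g\varepsilon_g$.

*Proof.* Let $F$ vanish at $(z_j,w_j)\in X_j$, and let $(z_j,w_j')\in X_0$. Then
$$F(z_j,w_j')=(w_j'-w_j)\,q(z_j).$$
So $q(z_j)$ has the sign $s_j\varepsilon_j$. Since $z_1<\dots<z_g$, the polynomial $q$ has at least $n$ zeros in $(z_1,z_g)$. Both claims follow. ∎

*Proof of Theorem 1.* Let $u=\mathfrak A(D)\in\mathcal T$ and $\beta=\beta(u)$. We must show that $0<\beta<h_2$. We apply Lemma 3 to three functions.

*The first function.* The polynomial $\mathcal R_u$ is real, and its divisor of zeros is $D+D^*$ with $\deg D^*=g$. By the parity rule, $D^*$ also has one point on each oval. So $\mathcal R_u>0$ on $X_0\setminus\infty$, by (6).

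The coefficient of $w$ in $\mathcal R_u$ is $\beta z^{N-1}+\cdots$. Lemma 3 gives $\nu\le N-1$. Together with Lemma 2, it then gives
$$\nu=N-1,\qquad \operatorname{sign}\beta=\varepsilon_g. \tag{14}$$

*The second function.* Since $\nu<g-1$, there is an index $m$ with $\varepsilon_m=\varepsilon_{m+1}$. Choose $P_0\in X_0$ over the interval $(e_{2m},e_{2m+1})$.

By Proposition 3, $D^*$ is non-special. So there is a unique function $\varphi^*=k+O(\xi)$ with poles bounded by $D^*+\infty$, and it is real. The residue of $\varphi^*\Omega_u$ at $\infty$ vanishes, which gives
$$\varphi^*=k-\tfrac13\mathrm w\,\xi+O(\xi^2),\qquad \mathrm w=3\beta-h_2 . \tag{15}$$

Put $b=\varphi^*(P_0)$. The divisor $E=(\varphi^*-b)+D^*+\infty$ is effective of degree $g+1$. It has odd degree on each of the $g+1$ real components, so it has exactly one point on each. Hence, along $X_0\setminus\infty$, the function $\varphi^*-b$ is negative before $P_0$ and positive after it.

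The function $F_1=\mathcal R_u(\varphi^*-b)$ has the divisor of zeros $D+E$, has no finite poles, and behaves as $k^{6N+1}$. Therefore $F_1=wz^N+\cdots$ is linear in $w$.

Its signs are $s_j=-1$ for $j\le m$ and $s_j=1$ for $j>m$. By the choice of $m$, the sequence $s_j\varepsilon_j$ has $\nu+1=N$ sign changes. Lemma 3 gives $\varepsilon_g=1$. By (14),
$$\beta>0\quad\text{on all of }\mathcal T. \tag{16}$$

*The third function.* Take $\psi$ with phase $u$, and put, at $x=t=0$,
$$\chi=\psi_{xx}/\psi+b\varphi+\tfrac14b^2+\beta .$$
By (10),
$$\chi(P)=\big(\varphi(P)+\tfrac12b\big)^2+\beta\big(u-\mathfrak A(P)\big).$$
For $P\in X_0$ the point $u-\mathfrak A(P)$ lies in $\mathcal T$. By (16), $\chi>0$ on $X_0\setminus\infty$.

The poles of $\chi$ are bounded by $D+2\infty$. So $F_2=F_1\chi$ is a polynomial that vanishes on $E$, and hence somewhere on every oval. On $X_0$ it has the same signs as $F_1$. From (6), (9) and (15),
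$$\begin{aligned}
F_2&=k^{6N+3}\Big[(1+\beta\xi^2)\big(1-b\xi-\tfrac13\mathrm w\xi^2\big)\big(1+b\xi+(\tfrac14b^2+\beta-\tfrac23\mathrm w)\xi^2\big)+O(\xi^3)\Big]\\
&=k^{6N+3}+\gamma k^{6N+1}+O(k^{6N}),
\end{aligned}$$
where
$$\gamma=2\beta-\mathrm w-\tfrac34b^2=h_2-\beta-\tfrac34b^2 .$$

We have $z^{2N+1}=k^{6N+3}$ exactly, and the term $k^{6N+2}$ is absent. So $F_2$ does not contain $w^2$, and
$$F_2=z^{2N+1}+\gamma\,wz^N+\cdots$$
is linear in $w$. Lemma 3 with $n=N$ gives $\gamma>0$. Therefore $\beta<h_2$. ∎

### 4.3. Absence of bounded solutions for $h_2\le0$

**Theorem 2.** Let $\mathcal V$ be any smooth curve (4), and let $C\in\mathbb C^g$. If the solution (11) is real-valued and bounded on a half-plane $t\ge t_0$ or $t\le t_0$, then $h_2>0$ and
$$-h_2<\mathrm w(x,t)<2h_2\qquad\text{for all }(x,t)\in\mathbb R^2 .$$
In particular, on the smooth spectral curves of [2], where $h_2=0$, there is no bounded real finite-gap solution.

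Moreover, if $\mathcal V$ is real and $h_2\le0$, then $C+\mathbb R^g$ meets $\Sigma$ for every real point $C$ of $\operatorname{Jac}(\mathcal V)$.

*Proof.* The inequalities follow from Proposition 3, Theorem 1 and (11). If $C$ is real and the compact torus $C+\mathbb R^g$ misses $\Sigma$, then (11) is real and bounded. This forces $h_2>0$. ∎

**Remark 1.** A purely imaginary half-period is a real point of the Jacobian. So the last statement proves, for every $N$, the part of [2, Conjecture 2] that asserts the presence of poles.

**Remark 2.** For $N=1$ the family (4) is the versal deformation of the singularity $E_6$, and $h_2$ is the quadratic invariant of its Weyl group. In this case the inequality $h_2>0$ agrees with Looijenga's description [10] of the complement of the real discriminant.

## 5. Quasi-periodic solutions

By Proposition 3 and (A), on an M-curve we have the following test:
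$$\text{a real admissible polynomial with a zero on every oval equals }\mathcal R_u\text{ for some }u\in\mathcal T. \tag{17}$$

### 5.1. Existence and sharpness

**Theorem 3.** Let $N\ge1$, $h_2>0$ and $-h_2<\mathrm w_0<2h_2$. There is a smooth M-curve (4) with these $N$ and $h_2$ that carries a bounded real solution with $\mathrm w(0,0)=\mathrm w_0$.

*Proof.* The scaling $z\to c^3z$, $w\to c^{3N+1}w$ multiplies $h_2$ and $\beta$ by $c^2$. So we may take $h_2=3$, and must realize a given value $\beta_0\in(0,3)$.

We build the curves by induction on $N$, gluing in one cubic at each step. This is in the spirit of Viro's patchworking [16] and Orevkov's cubic blocks [14], but all the verifications are direct.

*Step 1: an auxiliary curve.* Let $(I_1,J_1)$ have $3N-3$ gaps, with
$$\deg I_1\le2N-2,\qquad J_1=\tfrac14z^{3N-2}+\cdots .$$
For $N=1$ take $(0,z/4)$. For $N>1$ take the M-curve of the previous step and rescale $w$ by a positive factor. For $\delta>0$ put
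$$I_0=3z^{2N}+3z^{2N-1}+\delta^{6N-4}I_1(z/\delta^3),\qquad J_0=\tfrac{14}3z^{3N-1}+\delta^{9N-6}J_1(z/\delta^3).$$

As $\delta\to0$, the rescaled pair $\big(\delta^{4-6N}I_0(\delta^3z),\ \delta^{6-9N}J_0(\delta^3z)\big)$ tends to $(I_1,J_1)$. So $(I_0,J_0)$ has $3N-3$ gaps close to $z=0$.

Without rescaling, $J_0$ tends to $z^{3N-2}(\frac14+\frac{14}3z)$. The discriminant $\Delta_0$ has degree $6N$ and tends to
$$27z^{6N-4}G(z),\qquad G=4z(z+1)^3-\big(\tfrac14+\tfrac{14}3z\big)^2 .$$
We have $G(-1)<0$, $G(0)<0$, and
$$G(\tfrac18)=\big(\tfrac{27}{32}\big)^2-\big(\tfrac56\big)^2>0,\qquad G(\tfrac13)=\big(\tfrac{64}{36}\big)^2-\big(\tfrac{65}{36}\big)^2<0 .$$
Thus $G$ has four simple zeros, $\zeta_1<-1$ and $0<\zeta_2<\zeta_3<\zeta_4$. The segment $[\zeta_2,\zeta_3]$ gives one more gap.

Fix a small $\delta$. Then $(I_0,J_0)$ has $3N-2$ gaps. The extreme real zeros $e_-$ and $e_+$ of $\Delta_0$ are simple and close to $\zeta_1$ and $\zeta_4$. Moreover,
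$$J_0(e_+)>0,\qquad (-1)^{N+1}J_0(e_-)>0. \tag{18}$$

*Step 2: the M-curve.* For small $\lambda>0$ put
$$I(z)=\lambda^{2N}I_0(z/\lambda),\qquad J(z)=z^{3N+1}+\lambda^{3N}J_0(z/\lambda).$$
This is a curve (4) with $h_2=3$. In the coordinates $\hat z=z/\lambda$, $\hat w=w/\lambda^N$ it is given by the pair $(I_0,\,J_0+\lambda\hat z^{3N+1})$. So it has $3N-2$ inner gaps. Also, $6N$ zeros of $\Delta$, divided by $\lambda$, tend to the zeros of $\Delta_0$.

In the original coordinates the curve tends to
$$w^3=3z^{2N}w+z^{3N+1}, \tag{19}$$
whose discriminant is $27z^{6N}(4-z^2)$. So the remaining two zeros of $\Delta$ are simple, real and close to $\pm2$.

Hence $\Delta>0$ between its zeros near $\lambda e_+$ and near $2$, and between its zeros near $-2$ and near $\lambda e_-$. By (18), both segments are gaps. By Lemma 1, the curve is a smooth M-curve. This completes the induction step.

*Step 3: the phase.* Consider the $3N-2$ monomials
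$$\hat z^i\quad(0\le i\le2N-2),\qquad \hat w\hat z^i\quad(0\le i\le N-2).$$
They are linearly independent on each oval of $(I_0,J_0)$, because an oval has two points over every interior point of its gap. So we can choose points successively, one on each of the $3N-2$ ovals, at which their evaluation matrix is invertible.

Continue these points to the inner ovals for small $\lambda$. There is a combination $\rho_\lambda$ of the monomials, with coefficients bounded as $\lambda\to0$, such that
$$\lambda\hat z^{2N}+\beta_0\hat w\hat z^{N-1}+\rho_\lambda(\hat z,\hat w)$$
vanishes at all these points. Multiplying by $\lambda^{2N-1}$, we get the real admissible polynomial
$$\mathcal R=z^{2N}+\beta_0wz^{N-1}+\lambda^{2N-1}\rho_\lambda(z/\lambda,\,w/\lambda^N).$$
The coefficients of the last term are $O(\lambda)$.

Parametrize (19) by $z=s^3-3s$, $w=sz^N$. On this curve the limit of $\mathcal R$ is
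$$z^{2N-1}s\,(s^2-3+\beta_0).$$
The arc $-\sqrt3<s<0$ consists of the two sheets over $0<z\le2$ that merge at $z=2$. So its points are limits of points of the rightmost oval. Likewise, the points of the arc $0<s<\sqrt3$ are limits of points of the leftmost oval.

The limit of $\mathcal R$ changes sign on both arcs, at $s=\mp\sqrt{3-\beta_0}$. For small $\lambda$, the polynomial $\mathcal R$ therefore has a zero on both outer ovals as well. By (17), $\mathcal R=\mathcal R_u$ with $u\in\mathcal T$, and $\beta(u)=\beta_0$. Take $C=u$. ∎

### 5.2. Extreme values on a given curve

The real locus of an M-curve divides it into two halves. Orient $X_0,\dots,X_g$ as the boundary of one half, chosen so that $k$ increases along $X_0$ near $\infty$. A real differential then has a well-defined sign at each real point where it is finite and non-zero.

**Theorem 4.** Let the curve (4) be an M-curve. There is exactly one $u_+\in\mathcal T$ with $\Omega_{u_+}\le0$ on all ovals, and exactly one $u_-\in\mathcal T$ with $\Omega_{u_-}\ge0$ on all ovals. Both points are half-periods. Every bounded real solution on this curve satisfies
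$$-3\wp_{1,1}(u_-)-h_2\le\mathrm w(x,t)\le-3\wp_{1,1}(u_+)-h_2 ,$$
and the solutions with $C=u_\pm$ attain these bounds at the origin.

*Proof.* Let $D=\sum Q_j$ with $Q_j\in X_j$. Since $D$ is non-special, there is a basis of real holomorphic differentials $\eta_j$ with $\eta_j(Q_j)>0$ and $\eta_j(Q_i)=0$ for $i\ne j$.

By the parity rule, all $2g-2$ zeros of $\eta_j$ lie on the ovals $X_i$ with $i\ne j$. So $\eta_j>0$ on $X_j$, and $\eta_j$ has a constant sign on $X_0$. By continuity, this sign does not depend on $D$.

To find it, take a non-zero real holomorphic differential with zero periods over the ovals $X_i$, $i\neq j$. It has a zero on each of them, so it is a multiple of $\eta_j$ for a suitable $D$. Stokes' theorem gives $\oint_{X_0}\eta_j=-\oint_{X_j}\eta_j<0$. Thus $\eta_j<0$ on $X_0$, for every $D$.

For $u,u'\in\mathcal T$ the difference $\Omega_u-\Omega_{u'}$ is holomorphic. By (6), its sign at $\infty$ is that of $\beta(u)-\beta(u')$.

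Let $u_+=\mathfrak A(D_+)$ maximize $\beta$ on $\mathcal T$, and take the basis $\eta_j$ of $D_+$. Suppose that $\Omega_{u_+}>0$ somewhere on $X_j$. For small $s>0$, the differential $\Omega_{u_+}-s\eta_j$ changes sign on $X_j$, and it still has a zero on every other oval. By (17) it equals some $\Omega_u$ with $u\in\mathcal T$. Then $\beta(u)>\beta(u_+)$, a contradiction.

So $\Omega_{u_+}\le0$ on all ovals. Its zeros are then double, that is, $D_+^*=D_+$. Hence $2u_+=0$ in $\operatorname{Jac}(\mathcal V)$.

Conversely, let $\Omega_{u'}\le0$ on all ovals, and let $u=\mathfrak A(D)\ne u'$. The zeros of $\Omega_{u'}$ are double and determine $u'$, so $\Omega_u\ne\Omega_{u'}$. The difference $\Omega_u-\Omega_{u'}$ is non-negative at the points of $D$. It is therefore a non-zero combination of the basis $\eta_j$ of $D$ with non-negative coefficients, and so is negative on $X_0$. Hence $\beta(u)<\beta(u')$, which proves uniqueness.

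Reversing the signs proves the statements about $u_-$. ∎

### 5.3. An example

Let $N=1$, and consider the curve
$$-w^3+z^4+w\big(3z^2+\tfrac9{25}\big)+\tfrac{31}{25}z^2+\tfrac{48}{625}=0 .$$
Here $h_2=3$, the polynomial $J$ is positive on the real line, and
$$\Delta=-27\big(z^2+\tfrac2{25}\big)\big(z^2-\tfrac1{25}\big)\big(z^2-\tfrac6{25}\big)\big(z^2-\tfrac{33}{25}\big).$$
There are three gaps, so this is an M-curve. The divisor
$$D=\big({-\tfrac{\sqrt{33}}5},-\tfrac65\big)+\big(\tfrac15,-\tfrac25\big)+\big(\tfrac{\sqrt{33}}5,-\tfrac65\big)$$
has one point on each oval, and $\mathcal R_{\mathfrak A(D)}=z^2+\frac85w+\frac35$. Therefore
$$\mathrm w(x,t)=-3\wp_{1,1}\big(\mathfrak A(D)+(x,t,0)\big)-3$$
is a smooth real quasi-periodic solution of (1), with $\mathrm w(0,0)=\frac95$ and $-3<\mathrm w<6$.

## 6. Concluding remarks

The failure to find bounded real solutions in [2] is not due to the choice of examples. The hyperplane $h_2=0$ contains no M-curve, in any genus $3N$. Adding the term $h_2\mathsf E_{32}$ with $h_2>0$ to the shift element removes the obstruction. For every $N$, the values of $\mathrm w/h_2$ on bounded real solutions then fill exactly the interval $(-1,2)$.

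As in [2], we have considered only smooth spectral curves. Singular curves, which give for instance the constant solutions, are outside the scope of the theorems. We also do not decide [2, Conjecture 3], which concerns the boundedness of one complex-valued solution.

## References

1. J. Bernatska, D. Leykin, *Solution of the Jacobi inversion problem on non-hyperelliptic curves*, arXiv:2212.14492.
2. J. Bernatska, T. Skrypnyk, *Algebro-geometric integration of the Boussinesq hierarchy*, arXiv:2507.19179.
3. M. Bertola, A. Tovbis, *Maximal amplitudes of finite-gap solutions for the focusing nonlinear Schrödinger equation*, Comm. Math. Phys. 354 (2017); arXiv:1601.00875.
4. V. M. Buchstaber, V. Z. Enolskii, D. V. Leykin, *Uniformization of Jacobi varieties of trigonal curves and nonlinear differential equations*, Funct. Anal. Appl. 34 (2000), 159–171.
5. A. Degtyarev, I. Itenberg, V. Kharlamov, *On deformation types of real elliptic surfaces*, Amer. J. Math. 130 (2008); arXiv:math/0610063.
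6. R. Dickson, F. Gesztesy, K. Unterkofler, *Algebro-geometric solutions of the Boussinesq hierarchy*, Rev. Math. Phys. 11 (1999), 823–879.
7. B. A. Dubrovin, S. M. Natanzon, *Real theta-function solutions of the Kadomtsev–Petviashvili equation*, Math. USSR Izv. 32 (1989), 269–288.
8. J. Fay, *Theta Functions on Riemann Surfaces*, Lecture Notes in Math. 352, Springer, 1973.
9. I. M. Krichever, *Methods of algebraic geometry in the theory of non-linear equations*, Russian Math. Surveys 32:6 (1977), 185–213.
10. E. Looijenga, *The discriminant of a real simple singularity*, Compositio Math. 37 (1978), 51–62.
11. V. B. Matveev, A. O. Smirnov, *On the Riemann theta function of a trigonal curve and solutions of the Boussinesq and KP equations*, Lett. Math. Phys. 14 (1987), 25–31.
12. H. P. McKean, *Boussinesq's equation on the circle*, Comm. Pure Appl. Math. 34 (1981), 599–691.
13. L. Nirenberg, *A strong maximum principle for parabolic equations*, Comm. Pure Appl. Math. 6 (1953), 167–177.
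14. S. Yu. Orevkov, *Riemann existence theorem and construction of real algebraic curves*, Ann. Fac. Sci. Toulouse Math. 12 (2003), 517–531.
15. G. Segal, G. Wilson, *Loop groups and equations of KdV type*, Publ. Math. IHÉS 61 (1985), 5–65.
16. O. Viro, *Patchworking real algebraic varieties*, arXiv:math/0611382.
17. O. C. Wright, *Sharp upper bound for amplitudes of finite-gap solutions of the modified Korteweg–de Vries equation*, arXiv:2607.01348.
18. Z. Zhou, *On algebro-geometric solutions to the Gelfand–Dickey hierarchy*, arXiv:2603.07636.
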